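\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Smoothings with different fundamental groups]{Stable surfaces with $p_g=0$ whose smoothings\\ have different fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J10; Secondary 14J29, 14J17}
\keywords{$\Q$-Gorenstein smoothing, stable surface, Godeaux surface, Campedelli surface}

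\begin{abstract}
We show that the numerical Godeaux surfaces with torsion $\Z/2$, $\Z/3$ and $\Z/4$, together with an irreducible component of simply connected ones, lie in a single connected component of the moduli space of stable surfaces. We also disprove the conjecture of Alexeev and Pardini that the compactified moduli space of classical Campedelli surfaces is a connected component. Both results are obtained by deforming log canonical singularities in more than one $\Q$-Gorenstein way.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about the moduli space of stable surfaces \cite{KSB,K2} is to decide which components of the Gieseker moduli space are joined at the boundary. In this paper we join components with $p_g=0$ and $K^2=1$ or $2$ whose members have different fundamental groups.

A \emph{numerical Godeaux surface} is a minimal complex surface of general type with $p_g=q=0$ and $K^2=1$. Its first homology group is $\Z/m$ with $1\le m\le5$; cf.\ Miyaoka~\cite{Mi}, Reid~\cite{R}. Let $\M_m$ be the corresponding part of the Gieseker moduli space, and let $\Mb_m$ be its closure in the moduli space of stable surfaces. Reid conjectured that each $\M_m$ is irreducible with $\pi_1=\Z/m$. This is known for $m\ge3$ by Reid~\cite{R} and Coughlan--Urz\'ua~\cite{CU}, and for $m=2$ by Dias--Rito~\cite{DR}.

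Franciosi--Pardini--Rollenske~\cite{FPR} classified the non-canonical Gorenstein stable Godeaux surfaces and raised the question of whether the moduli space becomes connected at the boundary. Fantechi--Franciosi--Pardini~\cite{FFP1} proved that two of the $\Mb_m$ cannot meet at a semi-smooth surface, and left open whether they meet anywhere. They cannot meet at a surface with only singularities of class $T$ either, since all its $\Q$-Gorenstein smoothings are diffeomorphic; cf.\ Manetti~\cite{Ma}. Urz\'ua--Vilches~\cite{UV} discussed a possible change of $\pi_1$ across a ``wormhole'', a birational operation which need not give a path in the moduli space. For larger invariants, Rana--Rollenske~\cite{RR} joined two components of Horikawa surfaces, both consisting of simply connected surfaces.

For \emph{numerical Campedelli surfaces}, where $K^2=2$, the best understood family is the classical one. It consists of the $(\Z/2)^3$-covers of $\PP^2$ branched on seven lines, and it has $\pi_1=(\Z/2)^3$. Alexeev--Pardini determined its closure and conjectured that this closure is a connected component of the moduli space of stable surfaces \cite[Remark~1.1]{AP}.

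We prove two theorems.

\begin{thmA}
There is an irreducible component $\cS$ of $\M_1$, consisting of simply connected surfaces, such that
\[
\Mb_4\cap\Mb_2\neq\varnothing,\qquad \Mb_2\cap\overline{\cS}\neq\varnothing,\qquad \overline{\cS}\cap\Mb_3\neq\varnothing .
\]
\end{thmA}

\begin{thmB}
There is a normal Gorenstein stable limit of classical Campedelli surfaces which also has a smoothing with $\pi_1=(\Z/2)^2$ and a smoothing with $H_1=\Z/2\oplus\Z/4$. In particular the conjecture of Alexeev and Pardini is false.
\end{thmB}

As far as we know, no two of the $\Mb_m$ were known to meet. By the irreducibility results above, which are not used in the proofs, Theorem~A implies that $\overline{\cS}\cup\Mb_2\cup\Mb_3\cup\Mb_4$ is connected. So if Reid's conjecture holds for $m=1$, the closure of the Gieseker moduli space has at most two connected components. We do not decide whether $\Mb_5$ meets the others, and the full connectedness question of \cite{FPR} remains open.

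We construct the common points by contracting curves on ruled surfaces and removing the local-to-global obstruction, in the manner of Y.~Lee--J.~Park~\cite{LP}. The surfaces joining $\Mb_4$ to $\Mb_2$, and those of Theorem~B, are normal. Each has one log canonical point with several $\Q$-Gorenstein smoothings. These local smoothings are classical; cf.\ Pinkham~\cite{Pi}, Looijenga--Wahl~\cite{LW}, de Jong--van Straten~\cite{dJvS}.

To remove the torsion altogether we use non-normal surfaces. Their normalization $V$ has a Wahl singularity at a node of the conductor $B$. The $\Q$-Gorenstein smoothing of this point and its smoothing on the Artin component both keep $K_V+B$ $\Q$-Cartier. Hence both give stable families after gluing, although the two general fibres have normalizations which differ by a rational blow-down.

The stable Godeaux surfaces are constructed in Sections~\ref{sec:rational} and~\ref{sec:main}, and are smoothed in Section~\ref{sec:smoothing}. We compute the torsion of the smoothings in Section~\ref{sec:H1}. In Section~\ref{sec:component} we show that the simply connected smoothings belong to one component. Theorem~B is proved in Section~\ref{sec:campedelli}.

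\section{Three rational surfaces}\label{sec:rational}

We work over $\C$. All our vanishing statements come from the following lemma.

\begin{lemma}\label{lem:four}
Let $Z$ be a smooth projective surface fibred over a curve, with general fibre $F\cong\PP^1$. Let $D$ be a simple normal crossing divisor with $D\cdot F=4$. If the cross-ratio of $D\cap F$ is not constant, then $H^2(T_Z(-\log D))=0$.
\end{lemma}

\begin{proof}
The class of the extension
\[
0\to T_F(-D)\cong\OO(-2)\to T_Z(-\log D)|_F\to\OO_F\to0
\]
is the Kodaira--Spencer class of the four points, which is nonzero for general $F$. So the middle term is $\OO(-1)^2$, and $\Omega_Z(\log D)(K_Z)|_F\cong\OO(-1)^2$. Hence $\Omega_Z(\log D)(K_Z)$ has no sections, and we conclude by Serre duality.
\end{proof}

We also use the usual local-to-global principle; cf.\ Wahl~\cite[Proposition~6.4]{W}, \cite{LP}.

\begin{proposition}\label{prop:global}
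Let $B$ be a reduced, possibly empty, curve on a normal projective surface $V$ with $H^2(T_V(-\log B))=0$. Then the restriction map from deformations of $(V,B)$ to deformations of its germs at the singular points of $V$ and of $B$ is smooth. In a one-parameter deformation the same vanishing holds on the general fibre.
\end{proposition}

Indeed, the obstructions to gluing local liftings lie in $H^2(T_V(-\log B))$. The last assertion follows by semicontinuity. The sheaf of relative logarithmic vector fields is flat over the disc, and it restricts to a subsheaf of finite colength of $T_V(-\log B)$.

We now construct pairs $(Z_m,D)$ for $m=2,3,4$. Strict transforms keep their names. For $m=2,3$ we will have
\[
D=B_1+W+B_2+\sum_{i=1}^2(A_i+G_i+G_i').
\]
Here $B_1+W+B_2$ is a chain. The curve $B_i$ also meets a $(-3)$-curve $A_i$ and a $(-2)$-curve $G_i$, and $G_i$ meets a $(-2)$-curve $G_i'$. There are no other intersections. We call the $A_i$ and the $G_i+G_i'$ the \emph{arms}, and we put
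\[
\Delta=B_1+W+B_2+\sum_{i=1}^2\Bigl(\tfrac23A_i+\tfrac23G_i+\tfrac13G_i'\Bigr),\qquad \Theta=K_{Z_m}+\Delta .
\]

\subsection{The surface $Z_3$}
Let $B_2\subset\PP^2$ be a nodal cubic with node $O$, and let $P$ be a general point on it. The tangent line at $P$ meets $B_2$ again at $P'$. Let $T$ be the triangle formed by the lines $A_1=PP'$, $G_1=OP$ and $W_2=OP'$, and let $B_1$ be a general line.

We blow up thirteen times, in the order of the following table. The column $k$ gives the coefficients of $K_{Z_3/\PP^2}$. The columns $u$ and $v$ give the coefficients of the total transforms of $B_1+B_2$ and of $T$.
\[
\begin{array}{l|l|c|ccc|c}
\text{curve}&\text{centre}&\text{square}&k&u&v&\theta\\ \hline
B_1,\ B_2& &-2&0&1&0&1/2\\
W_2& &-2&0&0&1&2/3\\
A_1& &-3&0&0&1&1/3\\
G_1& &-2&0&0&1&1/3\\
W_1&O&-5&1&2&2&1/3\\
R_1&W_1\cap G_1&-1&2&2&3&0\\
G_2&\text{one point of }W_1\cap B_2&-2&2&3&2&1/2\\
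G_2'&W_1\cap G_2&-2&4&5&4&1/2\\
E_2&W_1\cap G_2'&-1&6&7&6&1/2\\
G_1'&P&-2&1&1&2&1/6\\
R_2&G_1'\cap A_1&-1&2&2&3&0\\
A_2&P'&-3&1&1&2&1/2\\
R_3&A_2\cap W_2&-1&2&1&3&1/2\\
R_4&A_2\cap A_1&-1&2&1&3&1/2\\
\text{three more}&B_1\cap B_2&-1&1&2&0&0
\end{array}
\]
We set $W=W_1+W_2$. Since $K_{\PP^2}\equiv-\frac12(B_1+B_2)-\frac13T$, the divisor $\Theta$ is numerically equivalent to the divisor with coefficients $\theta=\delta+k-u/2-v/3$, where $\delta$ is the coefficient in $\Delta$.

The lines through $O$ define a ruling. The horizontal components of $D$ are the four sections $W_1$, $B_1$, $B_2$, $A_1$.

\subsection{The surface $Z_2$}
Let $B_1\subset\PP^2$ be a nodal cubic and let $O$ be a general point on it. Let $A_2$ and $W$ be general lines through $O$, and let $B_2$ be a general line. We blow up fourteen times. Now $u$ gives the total transform of the sextic $B_1+B_2+A_2+W$, and $\Theta$ is numerically equivalent to the divisor with coefficients $\theta=\delta+k-u/2$.
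\[
\begin{array}{l|l|c|cc|c}
\text{curve}&\text{centre}&\text{square}&k&u&\theta\\ \hline
B_1,\ W& &-4&0&1&1/2\\
B_2& &-2&0&1&1/2\\
A_2& &-3&0&1&1/6\\
A_1&O&-3&1&3&1/6\\
R_1&A_1\cap A_2&-1&2&4&0\\
R_2&A_1\cap W&-1&2&4&0\\
G_1&\text{one point of }W\cap B_1&-2&1&2&2/3\\
G_1'&W\cap G_1&-2&2&3&5/6\\
E_1&W\cap G_1'&-1&3&4&1\\
G_2&\text{one point of }B_1\cap B_2&-2&1&2&2/3\\
G_2'&B_1\cap G_2&-2&2&3&5/6\\
E_2&B_1\cap G_2'&-1&3&4&1\\
\text{five more}&\text{see below}&-1&1&2&0
\end{array}
\]
The last five centres are the node of $B_1$, the two remaining points of $B_1\cap B_2$, and the two points of $B_1\cap A_2$. The lines through $O$ again define a ruling. The horizontal components of $D$ are the sections $A_1$, $B_2$ and the bisection $B_1$.

For both $m=2$ and $m=3$, exactly two of the four points come together on the line joining $O$ to a point of $B_1\cap B_2$. So Lemma~\ref{lem:four} applies.

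\subsection{The surface $Z_4$}\label{sub:Z4}
In $\PP^1\times\PP^1$, ruled by the coordinate $x$, consider the curves $Q=\{y^2=x\}$, $S_1=\{y=x\}$ and $S_2=\{y=h(x)\}$, where $h$ is a general rational function of degree $2$. Their union has type $(4,4)$. It has eleven nodes, among them $(0,0)$ and $(\infty,\infty)$.

Let $N_1$ be the fibre $x=0$. Blow up $(0,0)$, with exceptional curve $N_2$, and then $N_1\cap N_2$, with exceptional curve $E_1$. Define $N_3$, $N_4$, $E_2$ in the same way over $x=\infty$. Then blow up seven of the other nine nodes, keeping one point of $Q\cap S_2$ and one point of $S_1\cap S_2$.

The curves $Q,S_2,S_1$ now form a chain of square $32-2\cdot5-7\cdot4=-6$. The $(-2)$-curves $N_1,N_3$ meet $S_2$, the $(-2)$-curves $N_2,N_4$ meet $S_1$, and $E_1,E_2$ meet $Q$. Lemma~\ref{lem:four} applies to $Q+S_1+S_2+\sum N_i$, as one sees on a fibre through $S_1\cap S_2$. By Proposition~\ref{prop:global} we may deform the pair so that the two nodes of the chain are smoothed and the other nodes are kept.

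This gives $Z_4$ and $D=B+N_1+\dots+N_4$, where $B$ is a smooth rational $(-6)$-curve meeting each $N_i$ once. The cross-ratio of these four points is not constant in the family, because $B$ degenerates to a chain which separates them into two pairs. We put $\Delta=B+\frac12\sum N_i$. Since $2K_{Z_4}\equiv-B+E_1+E_2$, we have
\[
\Theta=K_{Z_4}+\Delta\equiv\tfrac12(B+N_1+\dots+N_4+E_1+E_2).
\]

\begin{lemma}\label{lem:positive}
In all three cases $\Theta$ is nef and $\Theta^2=1$. It has degree $1/3$ on $B_1$ and $B_2$ when $m=2,3$, and degree $0$ on every other component of $D$. On a very general small equisingular deformation of $(Z_m,D)$ it is positive on all curves not contained in $D$.
\end{lemma}

\begin{proof}
The degrees on $D$ follow by adjunction. We have represented $\Theta$ by an effective divisor whose support contains $D$. The remaining curves of the support are as follows:
\begin{itemize}
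\item $E_2,R_3,R_4$ on $Z_3$, of degrees $\frac13,\frac23,\frac13$;
\item $E_1,E_2$ on $Z_2$, each of degree $\frac13$;
\item $E_1,E_2$ on $Z_4$, each of degree $1$.
\end{itemize}
This proves that $\Theta$ is nef with $\Theta^2=1$. All of this persists under small equisingular deformations, since $(-1)$-curves deform.

A curve $C\not\subset D$ with $\Theta\cdot C=0$ is disjoint from $D$, so it is a $(-2)$-curve by the Hodge index theorem. By Burns--Wahl~\cite{BW} there is a first order deformation, trivial away from $C$, to which $C$ does not lift. Equisingular deformations are unobstructed by Proposition~\ref{prop:global}, so a very general one has no such curve.
\end{proof}

From now on $(Z_m,D)$ denotes such a very general deformation. Its topology, and the singular fibres of its ruling, are those of the surface constructed above.

\section{Main construction}\label{sec:main}

Let $X_4$ be the surface obtained from $Z_4$ by contracting $D$. Its only singular point is rational and log canonical.

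For $m=2,3$ we contract $W$ and the arms on $Z_m$. This gives a normal projective surface $V_m$ with a nodal curve $B=B_1+B_2$. The curve $A_i$ is contracted to a point $a_i$ of type $\frac13(1,1)$, and $G_i+G_i'$ to a point $g_i$ of type $\frac13(1,2)$. The chain $W$ is contracted to the node $p$ of $B$. There $V_m$ has the Wahl singularity $\frac1{m^2}(1,m-1)$, and $B$ is its toric boundary.

Let $\iota$ be the involution of $B$ which preserves each $B_i$, fixes $p$, and exchanges $a_i$ with $g_i$. We define $\nu\colon V_m\to X_m$ by gluing $B$ to itself along $\iota$. That is,
\begin{equation}\label{eq:glue}
0\to\OO_{X_m}\to\nu_*\OO_{V_m}\to(\nu_*\OO_B)^-\to0
\end{equation}
is exact, where the minus sign denotes the $\iota$-anti-invariant part.

\begin{theorem}\label{thm:main}
The surfaces $X_2,X_3,X_4$ are stable, with $K^2=1$ and $H^1(\OO)=H^2(\OO)=0$. There is an irreducible component $\cS\subset\M_1$ of simply connected surfaces such that
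\[
[X_4]\in\Mb_4\cap\Mb_2,\qquad [X_2]\in\Mb_2\cap\overline{\cS},\qquad [X_3]\in\Mb_3\cap\overline{\cS}.
\]
\end{theorem}

\begin{proof}
The divisors $K_{X_4}$ and $K_{V_m}+B$ pull back to $\Theta$, so they are ample of square $1$ by Lemma~\ref{lem:positive}. The pair $(V_m,B)$ is log canonical and $\iota$ preserves its different. Hence $X_m$ is stable by Koll\'ar's gluing theorem \cite[Theorem~5.13]{K1}.

The surfaces $X_4$ and $V_m$ are rational with rational singularities. The last term of \eqref{eq:glue} has no cohomology, since $B$ is connected of arithmetic genus zero. This gives the vanishing.

The remaining assertions are proved in Propositions~\ref{prop:H4}, \ref{prop:H3}, \ref{prop:H2} and~\ref{prop:component}.
\end{proof}

Theorem~A follows. Note that every $\Q$-Gorenstein smoothing of a stable surface with these invariants is a numerical Godeaux surface.

\section{Existence of global $\Q$-Gorenstein smoothings}\label{sec:smoothing}

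\subsection{The surface $X_4$}

\begin{lemma}\label{lem:elliptic}
Let $\pi\colon Z\to X$ contract a curve $D$ on a smooth projective surface to a point, where $D$ is either a smooth elliptic curve or the configuration of \S\ref{sub:Z4}. Suppose that $H^2(T_Z(-\log D))=0$. Suppose also that some first order equisingular deformation of $(Z,D)$ changes the modulus of the elliptic curve, respectively the cross-ratio on $B$. Then $H^2(T_X)=0$.
\end{lemma}

\begin{proof}
Both singularities are weighted homogeneous and are determined by their graphs and the stated modulus; cf.\ Laufer~\cite{L}. The first is the cone over an elliptic curve $E$ polarized by a line bundle $L$. The second is the quotient of such a cone by an involution acting as $-1$ on $E$.

For the cone, $R^1\pi_*T_Z(-\log D)=\bigoplus_{n\ge0}H^1(E,\mathcal A\otimes L^n)$, where $\mathcal A$ is the non-split extension of $T_E$ by $\OO_E$. Only $n=0$ contributes, and this term maps isomorphically to $H^1(T_E)$. For the quotient we take invariants; resolving the four $A_1$-points adds nothing to the higher direct image of the logarithmic tangent sheaf.

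In both cases $R^1\pi_*T_Z(-\log D)$ is therefore the tangent line to the modulus, and $H^1(T_Z(-\log D))$ maps onto it. The Leray spectral sequence gives $H^2(\pi_*T_Z(-\log D))=0$. This sheaf has finite colength in $T_X$.
\end{proof}

\begin{proposition}\label{prop:three}
For each partition of $\{N_1,\dots,N_4\}$ into two pairs, $X_4$ has a $\Q$-Gorenstein smoothing whose Milnor fibre has fundamental group $\Z/4$. In this group the meridians of one pair map to $1$, and those of the other pair to $-1$.
\end{proposition}

\begin{proof}
Let $q,q'$ be binary quadratic forms such that $q(x_1,x_2)\,q'(x_2,-x_1)$ has four distinct roots. Let a generator of $\mu_4$ act by $(i,i,-i,-i)$ on
\[
U_t=\{x_1y_1+x_2y_2=t,\ \ q(x_1,x_2)+q'(y_1,y_2)=0\}\subset\C^4 .
\]
The action is free away from the origin. For $t\ne0$ the surface $U_t$ is the Milnor fibre of an isolated complete intersection singularity, so it is simply connected.

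The surface $U_0$ is the cone over an elliptic quartic, which is the double cover of the line $(x_1:x_2)$ branched at the four roots. The generator acts on the quartic as the covering involution. Thus $U_0/\pm1$ is an elliptic cone of degree $8$. The resolution of $U_0/\mu_4$ is a rational $(-6)$-curve with four $(-2)$-curves attached at the roots.

The generator acts by $i$ on the lines of the cone over the roots of $q$, and by $-i$ on the lines over the other two roots. This gives the assertion on meridians. The two pairs of roots are arbitrary, so every partition is realized on the singularity of $X_4$. Lemma~\ref{lem:elliptic} and Proposition~\ref{prop:global} globalize the smoothing $U_t/\mu_4$.
\end{proof}

\subsection{Two deformations of $X_2$ and $X_3$}

Let $V$ be a normal projective surface with a smooth rational curve $B$. Assume that $V$ is singular exactly at four points $a_1,a_2,g_1,g_2\in B$, of types $\frac13(1,1)$ and $\frac13(1,2)$ as above, and that $B$ is a coordinate axis at each of them. Gluing along the involution $\iota$ of $B$ with $\iota(a_i)=g_i$ gives a surface $X$, which we call the \emph{pinched surface} of $(V,B)$.

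The surface $X$ has normal crossings along $\Sigma=B/\iota\cong\PP^1$ outside four points. Two of these are pinch points $q_1,q_2$, with equation $x^2=zy^2$. The other two have index three and are of the form $\{xy=0\}/\frac13(1,2,1)$.

We call $(V,B)$ \emph{admissible} if moreover $K_V+B$ is ample of square $1$ and
\[
H^1(\OO_V)=H^2(\OO_V)=H^2(T_V(-\log B))=0 .
\]

\begin{proposition}\label{prop:two}
For $m=2,3$ the surface $X_m$ has two $\Q$-Gorenstein deformations, called the Wahl and the Artin deformation, whose general fibres are pinched surfaces of admissible pairs $(V,B)$. The self-intersection $B^2$ on $V$ is given by
\[
\begin{array}{c|cc}
&\text{Wahl}&\text{Artin}\\ \hline
X_3&-1&-3\\
X_2&-3&-4
\end{array}
\]
\end{proposition}

\begin{proof}
We first construct two deformations $(\mathcal V,\mathcal B)$ of $(V_m,B)$ which are trivial at the $a_i$ and $g_i$. The resolution $Z_m\to V_m$ is locally toric, so $T_{Z_m}(-\log D)$ has no higher direct image. Hence $H^2(T_{V_m}(-\log B))=0$.

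For the Wahl deformation we use Proposition~\ref{prop:global} to globalize
\[
\bigl(\{xy=z^m+t\},\ \{z=0\}\bigr)\big/\tfrac1m(1,-1,1).
\]
Here $\mathcal B$ is $\Q$-Cartier, so $B^2$ is constant. On $V_m$ it equals $(B_1^2+B_2^2)_{Z_m}+2+1$, since the arms contribute $2$ and $W$ contributes $1$. This gives the first column.

For the Artin deformation we take a general deformation $\mathcal Z$ of $(Z_m,D)$ which smooths the nodes of the chain $B_1+W+B_2$ and keeps the other nodes. The chain deforms in a surface $\widetilde{\mathcal B}$ to a smooth rational curve, of square $-5$ for $m=3$ and $-6$ for $m=2$. This gives the second column.

Since $V_m$ has rational singularities, $\mathcal Z$ blows down to a deformation $\pi\colon\mathcal Z\to\mathcal V$ of $V_m$. Put $\mathcal B=\pi(\widetilde{\mathcal B})$. The line bundle $\omega_{\mathcal Z}(\widetilde{\mathcal B})$ has degree zero on the components of $W$, so it is trivial near $W$. Therefore $K_{\mathcal V}+\mathcal B$ is Cartier at $p$. Moreover $R^1\pi_*\OO(-\widetilde{\mathcal B})=R^1\pi_*\omega_{\mathcal Z}=0$ at $p$. So $\mathcal B$ is the family of nodal curves obtained by contracting $W$ in $\widetilde{\mathcal B}$.

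In both cases $K_{\mathcal V}+\mathcal B$ is $\Q$-Cartier and relatively ample, and the general fibre is admissible by semicontinuity. Also $\mathcal B$ is a family of stable four-pointed rational curves. A double transposition acts trivially on $\overline M_{0,4}$, so $\iota$ extends to $\mathcal B$, and it preserves the different.

We now glue as in \eqref{eq:glue}. All three terms of that sequence are flat over the disc, so gluing commutes with passing to fibres. The canonical divisor of the glued family is $\Q$-Cartier because the different is $\iota$-invariant \cite[Theorem~5.38]{K1}.
\end{proof}

\subsection{Smoothing pinched surfaces}

Let $X$ be a pinched surface. Its local index one covers are hypersurfaces. Let $\cT^1$ be the sheaf of first order $\Q$-Gorenstein deformations of $X$. By Hacking~\cite[\S3]{H}, the obstructions to $\Q$-Gorenstein deformations lie in $H^1(\cT^1)$ and $H^2(T_X)$. If $H^2(T_X)=0$, then every section of $\cT^1$ comes from a global first order deformation.

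For semi-smooth surfaces the sheaves in the next lemma were computed by Fantechi--Franciosi--Pardini~\cite{FFP2}.

\begin{lemma}\label{lem:sheaves}
We have $H^2(T_X)=H^2(T_V(-\log B))$. The torsion of $\cT^1$ has length one at each pinch point and is zero elsewhere. The quotient of $\cT^1$ by its torsion is a line bundle $\cL$ on $\Sigma$ of degree $B^2+2$.
\end{lemma}

\begin{proof}
The vector fields on $X$ are the vector fields on $V$ which are tangent to $B$ and $\iota$-invariant along $B$. With $\mathfrak d=a_1+a_2+g_1+g_2$, we get
\[
0\to T_X\to\nu_*T_V(-\log B)\to\bigl(\nu_*T_B(-\mathfrak d)\bigr)^-\to0 .
\]
Write $\iota(w)=-w$. The dual of $H^1(T_B(-\mathfrak d))$ is spanned by a quadratic differential $dw^2/(w^2-c_1)(w^2-c_2)$, which is invariant. So the last sheaf has no $H^1$, and the first assertion follows.

At a pinch point $\cT^1=\OO/(x,y^2,yz)$, and its torsion is generated by $y$. Away from the pinch points, $\cT^1$ is a line bundle on $\Sigma$ whose pull-back to $B$ is $N\otimes\iota^*N$. Here $N$ is the orbifold normal bundle of $B$, which has degree $B^2$. This holds at the points of index three as well, because $xy$ is $\mu_3$-invariant.

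At a pinch point put $z=w^2$. The equation $(x-wy)(x+wy)$ corresponds to $w^2$ times a generator of $(N\otimes\iota^*N)^{-1}$. Hence $2\deg\cL=2B^2+4$.
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $(V,B)$ be admissible with $B^2=-1$ or $-3$. Then the $\Q$-Gorenstein deformations of its pinched surface $X$ are unobstructed. Moreover $X$ has a $\Q$-Gorenstein smoothing whose Milnor fibre at $q_2$ is simply connected.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sheaves}, $H^2(T_X)=H^1(\cT^1)=0$. Recall that the surface $x^2-zy^2=1$ is homotopy equivalent to a $2$-sphere.

If $B^2=-1$, then $\deg\cL=1$. A general section of $\cT^1$ vanishes only at one normal crossing point, and the zero is simple. A deformation with this first order term is a smoothing of the required kind.

If $B^2=-3$, then $\deg\cL=-1$, and we have to go to second order. Take a deformation whose first order term is the torsion section at $q_1$. Near $q_1$ it has an equation
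\begin{equation}\label{eq:pinch}
\Phi=x^2-zy^2-ty+t^2h(x,y,z,t)=0 .
\end{equation}
If $\partial_z\Phi=0$, then $y=O(t)$, and so $\partial_y\Phi\neq0$ for small $z$ and small $t\ne0$. Thus the general fibre is smooth near $q_1$.

Near any other point of $\Sigma$ the family is trivial to first order. Its index one cover there has an equation $f+t^2g=0$, with $f=xy$ or $f=x^2-zy^2$. The class of $g|_{t=0}$ in $\cL$ does not depend on the choices, since $2tg$ is the local Kodaira--Spencer class modulo $t^2$. We obtain a section $s$ of $\cL$ on $\Sigma\setminus\{q_1\}$.

Completing the square in \eqref{eq:pinch} gives $s=\frac1{4z}+h(0,0,z,0)$. So $s$ has a simple pole at $q_1$, and since $\deg\cL=-1$ it has no zeros. Hence each $g$ is a unit, and the family is locally $f=-t^2$ or its quotient by $\mu_3$. This proves the proposition.
\end{proof}

When $B^2=-4$ we have $H^1(\cT^1)\neq0$, and we pass to a double cover.

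\begin{proposition}\label{prop:double}
Let $X$ be the general fibre of the Artin deformation of $X_2$. Then $X$ has a $\Q$-Gorenstein smoothing $X_t=Y_t/\sigma$, where $\sigma$ is a free involution. Here $Y_t$ is a smoothing of the pinched surface of a pair $(V',B')$ with $V'$ simply connected, and its Milnor fibres at the pinch points are simply connected.
\end{proposition}

\begin{proof}
The column $u$ shows that $B_1+W+B_2+A_1+A_2+G_1'+G_2'$ is divisible by $2$ on $Z_2$. The double cover branched on it is birational to a K3 surface, because the plane sextic has only nodes and an ordinary triple point. This cover has only rational double points, and it deforms along the Artin deformation.

After contraction we get a double cover $V'\to V$ branched along $B$, with $V'$ simply connected. Its ramification curve $B'\cong B$ has square $-2$. Locally the cover is $x=x'^2$, so it interchanges the types $\frac13(1,1)$ and $\frac13(1,2)$. Hence $(V',B')$ has a pinched surface $Y$, and $X=Y/\sigma$ for an involution $\sigma$. In every local model of $Y$ we have $\sigma(x,y,z)=(-x,-y,z)$.

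We apply Lemma~\ref{lem:sheaves} to $Y$. It gives $\deg\cL=0$ and $H^1(\cT^1)=0$, as well as
\[
H^2(T_Y)^\sigma=H^2(T_{V'}(-\log B'))^\sigma=H^2(T_V(-\log B))=0 .
\]
So the equivariant $\Q$-Gorenstein deformations of $Y$ are unobstructed.

The involution acts trivially on $\cL$. A nowhere vanishing section of $\cL$ therefore gives an equivariant deformation $\mathcal Y$, which is locally $f=t$ or its quotient by $\mu_3$. In these models the general fibre is smooth and $\sigma$ acts freely on it. The map $\mathcal Y\to\mathcal Y/\sigma$ is \'etale in codimension one, so $\mathcal Y/\sigma$ is a $\Q$-Gorenstein smoothing of $X$.
\end{proof}

\section{Computation of $H_1(X_t;\Z)$}\label{sec:H1}

For $X_4$ we compute with the meridians of the contracted curves, as in H.~Park--J.~Park--Shin~\cite{PPS}.

\begin{proposition}\label{prop:H4}
The smoothing of $X_4$ given by the partition $\{N_1,N_2\},\{N_3,N_4\}$ has $H_1=\Z/4$. The other two have $H_1=\Z/2$.
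\end{proposition}

\begin{proof}
The group $H_1(Z_4\setminus D)$ is generated by the meridians $\beta$ of $B$ and $n_i$ of $N_i$. Its relations come from intersecting $D$ with $H_2(Z_4)$. The latter group is generated by the seven exceptional curves over ordinary nodes, the $N_i$, the $E_j$, and the class of $\{y=\text{const}\}$. These give
\[
2\beta=0,\qquad \beta=2n_i,\qquad \beta+n_1+n_2=\beta+n_3+n_4=0,\qquad 4\beta+n_1+n_3=0 .
\]
So $H_1(Z_4\setminus D)=\Z/4$, with $n_1=n_2=1$ and $n_3=n_4=-1$.

The $n_i$ also generate the first homology of the link. By the Mayer--Vietoris sequence, $H_1(X_t)$ is the quotient of $\Z/4\oplus\Z/4$ which identifies the two images of each $n_i$. By Proposition~\ref{prop:three}, this quotient is $\Z/4$ for the first partition and $\Z/2$ for the others.
\end{proof}

We write $V^0$ for the smooth locus of a normal surface $V$.

\begin{proposition}\label{prop:H3}
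The general fibre of the Wahl deformation of $X_3$ has a smoothing with $H_1=\Z/3$.
\end{proposition}

\begin{proof}
Consider the cyclic triple cover of $\PP^2$ branched on $T$. Its monodromy around a curve of $Z_3$ is $v$ modulo $3$, which is nonzero exactly on $W$ and on the arms. So it gives a connected \'etale cover of $V_3^0$. At $p$ this is the unique connected triple cover of the link, that is, the index one cover. Hence it extends to $V^0$, where $(V,B)$ is the general fibre of the Wahl deformation.

On $B$ the monodromies around $a_1,g_1,a_2,g_2$ are $1,1,2,2$. Thus the cover of $B\cap V^0$ is pulled back from $\Sigma$ minus two points. The cover therefore descends to the complement of the two points of index three in the pinched surface $X$.

At each of these two points it is the index one cover. So it extends to a connected \'etale triple cover of the smoothing $X_t$ given by Proposition~\ref{prop:smooth}. Since $|H_1(X_t)|\le5$, we get $H_1(X_t)=\Z/3$.
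\end{proof}

\begin{lemma}\label{lem:pi1}
Let $X_t$ be a $\Q$-Gorenstein smoothing of the pinched surface $X$ of $(V,B)$. If the Milnor fibre at $q_2$ is simply connected, then $\pi_1(X_t)$ is a quotient of $\pi_1(V^0)$.
\end{lemma}

\begin{proof}
Remove small balls around $q_1$ and the two points of index three. Denote what is left of $X_t$, $X$, $V$ by $X_t^*$, $X^*$, $V^*$. The parts removed from $X_t$ are connected Stein surfaces, so $\pi_1(X_t^*)\to\pi_1(X_t)$ is onto.

At a normal crossing point, the fundamental group of the Milnor fibre is generated by the vanishing circle. All vanishing circles are freely homotopic in $X_t^*$ up to orientation, and they are contractible near $q_2$. So every covering of $X_t^*$ is trivial on all the local Milnor fibres, and it descends to $X^*$. Hence $\pi_1(X_t^*)\cong\pi_1(X^*)$.

The double cover $B\cap V^*\to\Sigma\cap X^*$ is ramified over $q_2$, so it is onto on fundamental groups. By van Kampen's theorem, $\pi_1(V^0)=\pi_1(V^*)$ maps onto $\pi_1(X^*)$.
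\end{proof}

\begin{proposition}\label{prop:H2}
The general fibre of the Artin deformation of $X_2$ has a smoothing with $H_1=\Z/2$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:double}. Since $V'$ is simply connected, the fundamental group of its smooth locus is normally generated by elements of order $3$. By Lemma~\ref{lem:pi1}, $Y_t$ has no connected \'etale double cover. So $H_1(X_t)$ has even order and is not $\Z/4$. Being cyclic of order at most $5$, it is $\Z/2$.
\end{proof}

\begin{proposition}\label{prop:H1}
The general fibre of the Artin deformation of $X_3$ has a simply connected smoothing.
\end{proposition}

\begin{proof}
Here $V^0$ is diffeomorphic to the complement of the arms in $Z_3$. This complement contains the torus $\PP^2\setminus T$, minus three points, as a Zariski open subset. The fundamental group of the torus is generated by the meridians of $W_1$ and $W_2$. These two curves have not been removed, so $\pi_1(V^0)=1$. We conclude by Proposition~\ref{prop:smooth} and Lemma~\ref{lem:pi1}.
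\end{proof}

\section{The simply connected component}\label{sec:component}

It remains to compare the two entries $B^2=-3$ in Proposition~\ref{prop:two}. Let $Z$ be the minimal resolution of $V$, with its four arms. We call $(V,B)$ \emph{standard} if $Z$ has a ruling with $A_1$ a section, $B$ a trisection, and exactly the following six singular fibres. Here $C,C',C''$ denote $(-1)$-curves.
\begin{enumerate}
\item[(I)] $A_2$ with $C,C',C''$ attached to it. The section $A_1$ meets $C$, and $B$ meets $A_2$, $C'$, $C''$.
\item[(II)] A chain $C,G_1,G_1',C'$. The section $A_1$ meets $C'$, and $B$ meets $C$, $G_1$, $C'$.
\item[(III)] A chain $C,G_2,G_2',C'$. The section $A_1$ meets $C$, and $B$ meets $C$, $G_2$, $C'$.
\item[(IV)] Three fibres $C+C'$. The section $A_1$ meets $C$, and $B$ meets $C$ once and $C'$ at two distinct points.
\end{enumerate}

\begin{lemma}\label{lem:irreducible}
The standard pairs are parametrized by an irreducible variety.
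\end{lemma}

\begin{proof}
In (I) contract $C,C',C''$. In the other fibres contract all the components not meeting $A_1$. We obtain $\FF_2$ with negative section $A_1$. The image $\overline B$ of $B$ lies in $|3A_1+7F|$ and has arithmetic genus $6$. It has a tacnode from (II), a node from (III), and three nodes from (IV).

Conversely, $Z$ is recovered from $\overline B$, a chosen branch at the tacnode and at the first node, and the point $r=B\cap A_2$. One blows up three times along each chosen branch, and once at each of the other nodes. One then blows up the three points other than $r$ in which the fibre through $r$ meets $A_1+\overline B$.

Identify $B$ with $\PP^1$. Let $b,b'$ be the preimages of the tacnode, let $c,c'$ be those of the first node, and let $o=B\cap A_1$. Place the two special fibres over $0$ and $\infty$. The map $B\to\FF_2$ is then given by a function
\[
\varphi(w)=\lambda\,\frac{(w-b)(w-b')(w-b'')}{(w-c)(w-c')(w-c'')}
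\]
and a section $\psi$ of the line bundle $\varphi^*\OO(2)\otimes\OO(o)$, which has degree $7$. They satisfy
\[
\psi(c)=\psi(c'),\qquad \psi(b)=\psi(b'),\qquad \frac{d\psi}{d\varphi}(b)=\frac{d\psi}{d\varphi}(b').
\]
These three linear conditions are independent, since $\OO_{\PP^1}(7)$ separates the jets involved.

So the possible data form a vector bundle over the irreducible space of the parameters $\lambda,b,b',b'',c,c',c'',o,r$. The remaining requirements are open: $\psi$ has a pole at $o$, the singularities are exactly the stated ones and lie in distinct fibres, and the fibre through $r$ is transverse to $A_1+\overline B$.
\end{proof}

\begin{lemma}\label{lem:standard}
The general fibres of the Artin deformation of $(V_3,B)$ and of the Wahl deformation of $(V_2,B)$ are standard.
\end{lemma}

\begin{proof}
On $Z_3$ the line $OP$ gives a fibre of type (II). The tangent line to the chosen branch of $B_2$ at $O$ gives a fibre of type (III), and the points of $B_1\cap B_2$ give three fibres of type (IV). These persist in the Artin deformation.

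The last singular fibre is $A_2+R_4+R_3+(W_2+R_3)$. It deforms to a fibre of type (I) unless the class of $W_2$ remains effective. Suppose we smooth only the node $B_1\cap W_2$. We then get an irreducible horizontal curve having intersection $-1$ with the vertical class $W_2$, so this class is no longer effective. The deformation space is smooth by Proposition~\ref{prop:global}, so the class is not effective on a general deformation either.

On $Z_2$ the fibres containing $A_2$ and $G_2$ have types (I) and (III), and there are three fibres of type (IV). The last singular fibre is
\[
R_2+W+3E_1+2G_1'+G_1 .
\]
The ruling descends to the surface with $W$ contracted. It extends to the Wahl deformation with the arms resolved, since $H^1(\OO(F))=H^2(\OO)=0$, and the five fibres just listed persist.

The general fibre $Z$ has $K^2=-4$, so its Picard number is $14$. Hence the remaining singular fibres together contribute $3$ to the Picard number. A fibre containing two adjacent $(-2)$-curves has at least four components. So there is just one further singular fibre, with components $G_1,G_1',C,C'$.

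Each of $C,C'$ specializes to $aE_1+bR_2$ plus an effective combination of $G_1$ and $G_1'$. We have $a+b>0$, because such a combination alone has negative intersection with $G_1$ or $G_1'$. After the contraction of $W$, both $E_1$ and $R_2$ have canonical degree $-1/2$. A component of a reducible fibre has integral canonical degree at least $-1$, so $a+b=2$.

It follows that $C$ and $C'$ are $(-1)$-curves of multiplicity one, with $(a,b)=(2,0)$ and $(1,1)$ respectively. They are therefore the ends of a chain. Now $A_1\cdot C'=1$, and
\[
1=\Theta\cdot(E_1+R_2)=\Theta\cdot C'=-1+B\cdot C'+\tfrac23+\bigl(\tfrac23G_1+\tfrac13G_1'\bigr)\cdot C' .
\]
By integrality, $C'$ meets $G_1'$ and $B\cdot C'=1$. Since $B\cdot F=3$, we also get $B\cdot C=1$. So the fibre has type (II).
\end{proof}

\begin{proposition}\label{prop:component}
There is an irreducible component $\cS\subset\M_1$ of simply connected surfaces whose closure contains $[X_2]$ and $[X_3]$.
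\end{proposition}

\begin{proof}
The admissible standard pairs form an open, hence connected, subset of the variety of Lemma~\ref{lem:irreducible}. They have $B^2=-3$. By Proposition~\ref{prop:smooth}, the moduli stack of stable surfaces is smooth at each of their pinched surfaces. So all these pinched surfaces lie on the same irreducible component, and on no other.

By Lemma~\ref{lem:standard} this component contains $[X_2]$ and $[X_3]$. By Proposition~\ref{prop:H1} it contains a simply connected numerical Godeaux surface. We take $\cS$ to be its intersection with the Gieseker moduli space.
\end{proof}

\section{Campedelli surfaces}\label{sec:campedelli}

Let $G=(\Z/2)^3$ and let $H\subset G$ be a subgroup of order $4$. Choose lines $L_g\subset\PP^2$ for $0\neq g\in G$, such that the four lines with $g\notin H$ pass through a point $O$ and the configuration is otherwise general. Let $X$ be the $G$-cover of $\PP^2$ with these branch data. Since $(\PP^2,\frac12\sum L_g)$ is log canonical, $X$ is a stable limit of classical Campedelli surfaces \cite{AP}.

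Blow up $O$, and let $Z$ be the induced cover of $\FF_1$. The four elements outside $H$ generate $G$ and add up to zero. So the exceptional curve is not in the branch locus, $Z$ is smooth, and the preimage of the exceptional curve is a smooth elliptic curve $D$ with $D^2=-8$. Thus the only singular point of $X$ is the cone over $(D,L)$, where $L=\OO_D(-D)$. In particular $X$ is Gorenstein.

\begin{lemma}\label{lem:camp}
We have $H^2(T_X)=0$ and $\pi_1(X)\cong H$.
\end{lemma}

\begin{proof}
The surface $Z/H$ is the double cover of $\FF_1$ branched on four fibres. It is a $\PP^1$-bundle over the elliptic curve $E=D/H$. A general fibre $F$ of $Z\to E$ is the $H$-cover of a line through $O$ branched at three points, so $F\cong\PP^1$.

The set $D\cap F$ is the $H$-orbit lying over $O$. The position of $O$ relative to the three branch points varies with the line, and the cross-ratio of an orbit of the Klein group is a non-constant function of the orbit. So Lemma~\ref{lem:four} applies to $(Z,D)$. The modulus of $D$ varies with the four concurrent lines, and Lemma~\ref{lem:elliptic} gives $H^2(T_X)=0$.

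Finally, $\pi_1(Z)=\pi_1(E)$, and $D\to E$ is \'etale with group $H$. Hence $\pi_1(X)=\pi_1(E)/\pi_1(D)\cong H$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{lem:camp} and Proposition~\ref{prop:global}, every smoothing of the cone extends to a smoothing $X_t$ of $X$. It is $\Q$-Gorenstein because $X$ is Gorenstein.

The curve $D$ embeds in $\FF_1$ as an anticanonical curve with normal bundle $L$. So the cone over $(D,L)$ is a hyperplane section of the anticanonical cone over $\FF_1$. Moving the hyperplane gives a smoothing with Milnor fibre $\FF_1\setminus D$; cf.\ \cite{Pi,LW}. The fundamental group of $\FF_1\setminus D$ is generated by a meridian of the smooth ample curve $D$. It is trivial, because the $(-1)$-curve meets $D$ once. By van Kampen's theorem, $\pi_1(X_t)=\pi_1(X)=(\Z/2)^2$ for this smoothing.

For the second smoothing we compute $H_1(Z\setminus D)$. It is an extension of $\Lambda=H_1(E)\cong\Z^2$ by the cyclic group generated by the meridian $\beta$ of $D$. Consider a line joining $O$ to a point $L_h\cap L_{h'}$ with $h,h'\in H$. Each component of its preimage meets $D$ twice, so $2\beta=0$. On the other hand, $H_1(Z\setminus D)$ maps onto the group $H_1=(\Z/2)^3$ of a classical smoothing, so $\beta\ne0$. Therefore
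\[
H_1(Z\setminus D)\cong\Lambda\oplus\Z/2 ,
\]
and the first homology $\Z^2\oplus\Z/8$ of the link maps onto $2\Lambda\oplus\Z/2$.

Let $M$ be one of the four square roots of $L$. The cone over $(D,M)$ is an intersection of two quadrics $\{f_1=f_2=0\}\subset\C^4$. For a general basis $f_1,f_2$ of the pencil, the family $\{f_1=t,\ f_2=0\}/\pm1$ smooths the cone over $(D,L)$. Its Milnor fibre has fundamental group $\Z/2$.

As $M$ varies, we obtain the four double covers of the link which are nontrivial on $\beta$. The kernels of their characters map onto the graphs of the four homomorphisms $\phi\colon2\Lambda\to\Z/2$. Hence
\[
H_1(X_t)=(\Lambda\oplus\Z/2)\big/\{(\lambda,\phi(\lambda)):\lambda\in2\Lambda\},
\]
and this is $\Z/2\oplus\Z/4$ when $\phi\neq0$.

All these smoothings have ample canonical class, $K^2=2$, $\chi(\OO)=1$ and finite $H_1$, so they are numerical Campedelli surfaces. Those with $H_1\neq(\Z/2)^3$ are not in the closure of the classical family. They are nevertheless joined to it through $[X]$.
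\end{proof}

\end{document}
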